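# Normal Ideals Concentrating on a Fixed Small Cofinality: a Short Proof

Claude

*Autonomous unpublished manuscript*

Shelah [Sh542, Conclusion 6] proved it consistent that infinitely many of the $\aleph_n$ carry normal filters, each concentrating on a prescribed cofinality, for which the second player wins the game of Definition 1 below. Such filters are used in Liu–Shelah [LiSh484]. We give a simpler proof from the same large cardinals, and for a longer game (Conclusion 9).

The original proof quotes the cofinality-changing forcing of Gitik [Gi, §3], and passes through a theorem on a class $K$ of forcing notions. We need neither, for two reasons. First, the game gets easier as the filter shrinks, so it suffices to extend the normal ultrafilter to *some* $\kappa$-complete ultrafilter before collapsing (Lemma 2). Second, cofinalities can be changed by a forcing defined from one identity between ultrafilters (Definition 3). Its Prikry property is a short computation (Lemma 4), which also yields the identity one level higher (Lemma 7). The top level is the ultrafilter we want. Besides textbook forcing we use only the general iteration lemma for Prikry-type forcing, whose proof is recalled. Lemma 11 adds a short proof of the theorem on $K$.

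The plan of the iteration, and the extension of measures along a pure increasing sequence, are Gitik's. For later versions of his forcing see [BNU] and [JKP], and for related ultrafilters on sequences see [HP]. Ben-Neria [BN, §2] obtains closed ideals extending the nonstationary ideal by Levy collapses, starting from supercompact cardinals.

$$*\qquad\qquad *\qquad\qquad *$$

The ground model $V$ satisfies GCH, except that Lemmas 2 and 11 do not need it. We write $p\le q$ when $q$ is stronger, and $p\le_{\rm pr}q$ when $q$ is a *pure* extension. The *Prikry property* says that for every statement, every condition has a pure extension deciding it. The term "$\alpha$-complete" refers to sequences of length $<\alpha$. A filter of a smaller model is identified with the filter it generates.

**1. Definition** ([Sh542]). Let $D$ be a filter on $\kappa$, let $\theta\le\kappa$ and let $2\le\sigma<\chi\le\kappa$. The game ${\rm GM}_{\kappa,\chi,\theta,\sigma}(D)$ has $\theta$ rounds. In round $\zeta$, player I presents $h_\zeta:\kappa\to\gamma_\zeta$ with $\gamma_\zeta<\chi$, and player II answers with $B_\zeta\subseteq\gamma_\zeta$ of size $<\sigma$. Player II wins if, for each $\zeta<\theta$, the set $\bigcap_{\varepsilon\le\zeta}h_\varepsilon^{-1}(B_\varepsilon)$ meets every member of $D$. We write ${\rm GM}_\theta(D)$ when $\chi=\kappa$ and $\sigma=2$.

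**1A. Remark.** A winning strategy for II remains winning if $D$, $\chi$ or $\theta$ is made smaller.

**2. Lemma** (essentially [GJM]). Let $U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, not necessarily normal. Let $\mu<\kappa$ be regular and let $H\subseteq{\rm Levy}(\mu,<\kappa)$ be generic. *Then* II has a winning strategy for ${\rm GM}_\mu(U)$ in $V[H]$.

*Proof.* Let $j:V\to M$ be the ultrapower and $\delta=[{\rm id}]_U$. We have $j({\rm Levy}(\mu,<\kappa))={\rm Levy}(\mu,<\kappa)\times L$, where $L$ is $\mu$-complete in $V[H]$, and forcing with $L$ extends $j$ to $V[H]$. In round $\zeta$, player II picks $r_\zeta\in L$ above all earlier $r_\varepsilon$ that forces a value $\beta_\zeta<j(\gamma_\zeta)=\gamma_\zeta$ for $j(h_\zeta)(\delta)$. The answer is $\{\beta_\zeta\}$. For $Z\in U$, the condition $r_\zeta$ forces
$$\delta\in j\Big(Z\cap\bigcap_{\varepsilon\le\zeta}h_\varepsilon^{-1}\{\beta_\varepsilon\}\Big),$$
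so the set in parentheses is nonempty. $\square_2$

**3. Definition.** Fix $i<\alpha$. For $k<i$ let $T_k$ be the set of strictly increasing functions from $k+1$ to $\alpha$. Let $T_{-1}=\{\emptyset\}$ and $T=\bigcup_{-1\le k<i}T_k$, and put ${\rm lev}(t)=k$ for $t\in T_k$.

(1) A *system of height $i$ on $\alpha$* is a family $\bar W=\langle W_{t,k}:t\in T,\ {\rm lev}(t)\le k<i\rangle$, where $W_{t,k}$ is an $\alpha$-complete ultrafilter on $T_k$, such that:

(a) $W_{t,{\rm lev}(t)}$ is principal at $t$, and if $k>{\rm lev}(t)$ and $\beta<\alpha$ then $\{u\in T_k:t\subseteq u,\ u(k)>\beta\}\in W_{t,k}$;

(b) if ${\rm lev}(t)\le m\le k<i$ and $X\subseteq T_k$, then
$$X\in W_{t,k}\iff\{u\in T_m:X\in W_{u,k}\}\in W_{t,m}.$$

For $X\subseteq T$ we abbreviate $X\cap T_k\in W_{t,k}$ to $X\in W_{t,k}$.

(2) A set $X\subseteq T$ is *harmonic* if $t\in X\iff X\in W_{t,k}$ whenever ${\rm lev}(t)\le k<i$.

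(3) The forcing $Q(\bar W)$ consists of the pairs $(t,X)$ with $X$ harmonic and $t\in X$. We call $t$ the *stem*. Put $(t,X)\le(u,Y)$ if $t\subseteq u$ and $Y\subseteq X$. The extension is pure if $t=u$.

Harmonic sets are closed under complements and under intersections of fewer than $\alpha$ sets. So fewer than $\alpha$ conditions with the same stem have a common pure extension. By (a) and density, the union $\dot c$ of the stems in the generic filter is a strictly increasing function from $i$ to $\alpha$. It is cofinal if $i$ is a limit ordinal.

**4. Lemma.** For a statement $\varphi$ of the forcing language of $Q(\bar W)$, let
$$\|\varphi\|=\{t\in T:\text{some condition with stem $t$ forces }\varphi\}.$$
*Then* $\|\varphi\|$ is harmonic and $\|\neg\varphi\|=T\setminus\|\varphi\|$. In particular $Q(\bar W)$ has the Prikry property.

*Proof.* Put $O=\|\varphi\|$. If $(u,X)$ forces $\varphi$, then every $v\in X$ extending $u$ lies in $O$. Thus $u\in O$ implies $O\in W_{u,k}$ for all $k\ge{\rm lev}(u)$. By (b), therefore, $O\in W_{t,m}$ implies $O\in W_{t,k}$ for all $k\ge m$.

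Let $O^+=\{t:O\in W_{t,k}\text{ for some }k\}$, so that $O\subseteq O^+$. For $m\ge{\rm lev}(t)$ we have
$$\begin{aligned}
t\in O^+&\iff(\exists k\ge m)\ O\in W_{t,k}\\
&\iff(\exists k\ge m)\ \{u\in T_m:O\in W_{u,k}\}\in W_{t,m}\\
&\iff O^+\in W_{t,m}.
\end{aligned}$$
The three steps use the previous paragraph, clause (b) and $\alpha$-completeness, respectively. So $O^+$ is harmonic.

Let $t\in O^+$ and $(u,Y)\ge(t,O^+)$. Since $u\in Y\subseteq O^+$, both $O$ and $Y$ lie in some $W_{u,k}$. Choose $v\in O\cap Y$ extending $u$, and $X$ with $(v,X)\Vdash\varphi$. Then $(v,X\cap Y)$ extends $(u,Y)$ and forces $\varphi$. Hence $(t,O^+)\Vdash\varphi$. This shows that $O=O^+$.

Finally, if $t\notin O$ then no extension of $(t,T\setminus O)$ forces $\varphi$, so $t\in\|\neg\varphi\|$. No $t$ lies in both $O$ and $\|\neg\varphi\|$, since conditions with the same stem are compatible. $\square_4$

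**4A. Remark.** For height $\omega$ this is a relative of the known fact that an ultrafilter topology on a tree of finite sequences is extremally disconnected; see [DGS].

**5. Definition.** Let $A$ be a set of inaccessible cardinals, and let $o$ be a function on $A$ with $o(\alpha)<\alpha$. We define $P_\gamma$ and $\dot Q_\alpha$ (for $\alpha\in A$) by recursion.

In $V^{P_\alpha}$, the forcing $Q_\alpha$ is the disjoint union of the $Q(\bar W)$, over all systems $\bar W$ of height $o(\alpha)$ on $\alpha$. Different summands are incompatible, as in the lottery sum of [Ha]. If there is no such system, $Q_\alpha$ is trivial.

A member of $P_\gamma$ is a function $p$ whose domain is an *Easton* subset of $A\cap\gamma$, that is, one bounded below every inaccessible. Each $p(\alpha)$ is a $P_\alpha$-name, of least possible rank, for a member of $\dot Q_\alpha$. Put $p\le q$ if:

(a) ${\rm dom}(p)\subseteq{\rm dom}(q)$;

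(b) $q{\restriction}\alpha\Vdash p(\alpha)\le q(\alpha)$ for all $\alpha\in{\rm dom}(p)$;

(c) $q{\restriction}\alpha\Vdash p(\alpha)\le_{\rm pr}q(\alpha)$ for all but finitely many $\alpha\in{\rm dom}(p)$.

The extension is pure if there are no exceptions in (c). Nothing is required at coordinates outside ${\rm dom}(p)$.

The next fact is the general lemma on such iterations ([Gi, §1], [Gi2]; see also [GiKa, §2]). It uses only that $Q_\alpha$ has the Prikry property, has an $\alpha$-complete pure order, and is smaller than the next inaccessible.

**6. Fact.** Let $\beta<\gamma$, and let $\beta^*$ be the first inaccessible above $\beta$.

(1) $|P_{\beta+1}|<\beta^*$. If $\gamma$ is Mahlo, then $P_\gamma\subseteq V_\gamma$ and $P_\gamma$ has the $\gamma$-c.c.

(2) $P_\gamma$ is equivalent to $P_{\beta+1}*\dot R$, where $R$ is the tail of the iteration. Every name for a member of $R$ is forced to have the tail of some fixed member of $P_\gamma$ as a pure extension.

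(3) $R$ is forced to have the Prikry property and a $\beta^*$-complete pure order. Hence it adds no bounded subset of $\beta^*$.

*Proof.* Part (1) is the usual counting and pressing-down argument for Easton support. Part (2) is the usual factorization, in which the tail is an iteration of the same form. As $|P_{\beta+1}|<\beta^*$, the ordinals that can lie in the domain of a name for a member of $R$ form an Easton set. Mix names on this set, filling unused coordinates arbitrarily.

For the completeness in (3), take the union of the domains and choose pure upper bounds coordinate by coordinate.

We prove the Prikry property for $P_\gamma$; the argument for a tail is the same. Given $p$ and $\varphi$, let $\psi_\alpha$ be the statement about $V^{P_{\alpha+1}}$ that some pure extension of the tail of $p$ above $\alpha$ forces $\varphi$. Choose $p^*\ge_{\rm pr}p$ with the same domain, such that each $p^*(\alpha)$ is forced to decide both $\psi_\alpha$ and its analogue for $\neg\varphi$. Take $q\ge p^*$ deciding $\varphi$. By symmetry, assume $q\Vdash\varphi$.

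Let $\alpha$ be the largest exception in (c) for $p\le q$. Then $q{\restriction}(\alpha+1)$ forces $\psi_\alpha$. As $p^*(\alpha)$ decides $\psi_\alpha$, already $(q{\restriction}\alpha)^\frown p^*(\alpha)$ forces it. Append a witness, using (2). The result extends $p$, forces $\varphi$, agrees with $q$ below $\alpha$, and has no exceptions from $\alpha$ on. Repeating this finitely often gives a pure extension of $p$ forcing $\varphi$. $\square_6$

**7. Lemma.** Let $D$ be a normal ultrafilter on $\kappa$ with ultrapower $j:V\to M$. Suppose $i<\kappa$ and $\{\alpha\in A\cap\kappa:o(\alpha)=i\}\in D$. Let $G\subseteq P_\kappa$ be generic, and let $\bar W\in M[G]$ be a system of height $i$ on $\kappa$.

*Then* in $V[G]$ the system $\bar W$ extends to one of height $i+1$, in which $\{u\in T_i:u(i)\in Z\}\in W_{\emptyset,i}$ for every $Z\in D$.

*Proof.* By 6(1), in $V[G]$ we have $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, and $M[G]$ is closed under $\kappa$-sequences. So the notions of Definition 3 mean the same in both models.

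In $M[G]$, the forcing $Q=Q(\bar W)$ is a summand of stage $\kappa$ of $j(P_\kappa)$. Let $\dot R$ be the $Q$-name for the tail above $\kappa$. Since $j(p)=p$ for $p\in P_\kappa$, forcing with $Q*\dot R$ extends $j$ to $V[G]$. Note that $\dot c^\frown\langle\kappa\rangle$ is forced to lie in $j(T_i)$.

In $V[G]$, list the subsets of $T_i$ as $\langle X_\xi:\xi<\kappa^+\rangle$. Let $\psi_\xi$ be the statement
$$\dot c^\frown\langle\kappa\rangle\in j(X_\xi).$$
It belongs to the forcing language of $M[G]$, via $j$ of a name for $X_\xi$. Choose $Q$-names $\dot r_\xi\in M[G]$ for members of $\dot R$, forced to be $\le_{\rm pr}$-increasing, with $\dot r_\xi$ forced to decide $\psi_\xi$. This is possible by 6(3), because each proper initial segment of the construction lies in $M[G]$.

For $t$ of level $<i$, let $F_t$ be the set of conditions of the form $((t,Y),\dot r_\eta)$, and put
$$W_{t,i}=\{X_\xi:\text{some member of }F_t\text{ forces }\psi_\xi\}.$$
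Fewer than $\kappa$ members of $F_t$ have an upper bound in $F_t$. By Lemma 4, each $\psi_\xi$ is decided by a member of $F_t$. As $j$ commutes with complements and with intersections of fewer than $\kappa$ sets, $W_{t,i}$ is a $\kappa$-complete ultrafilter on $T_i$. For $t\in T_i$, let $W_{t,i}$ be principal at $t$.

A condition with stem $t$ forces that $\dot c^\frown\langle\kappa\rangle$ extends $t=j(t)$ and has last value $\kappa$. This gives clause (a). It also gives the assertion about $D$, since $\kappa\in j(Z)$ for $Z\in D$.

Clause (b) needs checking only for $m<k=i$. There it says that $\{t:{\rm lev}(t)<i,\ X_\xi\in W_{t,i}\}$ is harmonic for $\bar W$. This set is $\|\,\dot r_\xi\text{ forces }\psi_\xi\,\|$, so Lemma 4 applies. $\square_7$

A sequence $\langle D_i:i\le\theta\rangle$ of normal ultrafilters on $\kappa$ is *Mitchell increasing* if $D_k\in{\rm Ult}(V,D_i)$ whenever $k<i$. The coherent sequences assumed in [Sh542] have this property.

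**8. Claim.** Let $\theta<\kappa$ be a limit ordinal, and let $\langle D_i:i\le\theta\rangle$ be Mitchell increasing on $\kappa$. Suppose $\{\alpha\in A\cap\kappa:o(\alpha)=i\}\in D_i$ for each $i\le\theta$. *Then:*

(1) in $V^{P_\kappa}$, some $\kappa$-complete ultrafilter on $\kappa$ extends $D_\theta$;

(2) for $D_\theta$-almost all $\delta$, it is forced by $P_\kappa$ that there is a strictly increasing cofinal map from $\theta$ to $\delta$.

*Proof.* Let $G\subseteq P_\kappa$ be generic, and let $j_i:V\to M_i$ be the ultrapower by $D_i$. For $k<i$, the model $M_i$ contains $D_k$ and all functions from $\kappa$ to $V_\kappa$. So ${\rm Ult}(M_i,D_k)$ agrees with $M_k$ below rank $j_k(\kappa)$. Hence every system on $\kappa$ in $M_k[G]$ belongs to ${\rm Ult}(M_i,D_k)[G]\subseteq M_i[G]$.

Choose systems $\bar W^i\in M_i[G]$ of height $i$, for $i\le\theta$, each extending the earlier ones. The system of height $0$ is trivial. For $i=k+1$, apply Lemma 7 inside $M_i$ to $D_k$ and $\bar W^k$. For limit $i$ take the union, which lies in $M_i[G]$ by closure under $\kappa$-sequences.

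Now apply Lemma 7 in $V$ to $D_\theta$ and $\bar W^\theta$. The image of $W_{\emptyset,\theta}$ under $u\mapsto u(\theta)$ is as required in (1).

As $G$ was arbitrary, $P_\kappa$ forces over $M_\theta$ that there is a system of height $\theta$ on $\kappa$. By Łoś's theorem, for $D_\theta$-almost all $\delta$ we have $o(\delta)=\theta$, and $P_\delta$ forces that there is such a system on $\delta$. Then $Q_\delta$ adds the map required in (2). $\square_8$

**8A. Remark.** Because the generic filter chooses the system at each stage, no coherence is needed between the measures on different cardinals.

**9. Conclusion.** Assume GCH. Let $0=n_0<n_1<\cdots$ with $n_\ell+1<n_{\ell+1}$. Let $\aleph_0=\kappa_0<\kappa_1<\cdots$ have supremum $\lambda$. Put
$$\mu_\ell=\kappa_\ell^{+(n_{\ell+1}-n_\ell-1)},\qquad S=\{\kappa_\ell^{+i}:\ell<\omega,\ i<n_{\ell+1}-n_\ell\}.$$
For each $\ell$, suppose that $\theta_{\ell+1}\in S\cap\kappa_{\ell+1}$, and that $D_{\ell+1}$ is the last term of a Mitchell increasing sequence of length $\theta_{\ell+1}+1$ on $\kappa_{\ell+1}$.

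*Then* some forcing notion of cardinality $\le2^\lambda$ forces the following, for every $\ell$:

(a) GCH holds, and $S$ is the set of infinite cardinals below $\lambda$. Thus $\kappa_\ell=\aleph_{n_\ell}$, $\mu_\ell=\aleph_{n_{\ell+1}-1}$, and $\theta_{\ell+1}$ is regular.

(b) $D_{\ell+1}$ generates a normal filter containing $\{\delta<\kappa_{\ell+1}:{\rm cf}(\delta)=\theta_{\ell+1}\}$.

(c) Player II has a winning strategy in ${\rm GM}_{\mu_\ell}(D_{\ell+1})$, and hence in ${\rm GM}_{\kappa_{\ell+1},\chi,\theta_{\ell+1},2}(D_{\ell+1})$ for every $\chi\le\kappa_{\ell+1}$.

*Proof.* The ultrafilters in the sequence on $\kappa_{\ell+1}$ are distinct and fewer than $\kappa_{\ell+1}$. So we can choose pairwise disjoint sets of inaccessibles in $(\kappa_\ell,\kappa_{\ell+1})$, one from each of them. Let $A$ be the union of these sets over all $\ell$, and let $o(\alpha)=i$ on the sets chosen from the $i$-th ultrafilters.

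First force with $P_\lambda$, which has size $\le2^\lambda$, and call the extension $V_1$. By Fact 6, the cardinals $\kappa_\ell^{+n}$ (for $n<\omega$) are preserved, and so is GCH at them. By Claim 8, $D_{\ell+1}$ extends to a $\kappa_{\ell+1}$-complete ultrafilter $U_{\ell+1}$ after forcing with $P_{\kappa_{\ell+1}}$. It is still one in $V_1$, as the tail adds no subset of $\kappa_{\ell+1}$.

We check that $2^\lambda=\lambda^+$ in $V_1$. Let $\dot X$ name a subset of $\lambda$. By 6(2) and 6(3), any condition has a pure extension forcing $\dot X\cap\kappa_\ell$ to equal the value of some nice $P_{\kappa_\ell}$-name. Do this for each $\ell$ in turn and take a pure upper bound. There are only $\lambda^+$ sequences of such names in $V$. So $\lambda^+$ is preserved and $2^\lambda=\lambda^+$.

Next force over $V_1$ with the full-support iteration $C$ of the collapses ${\rm Levy}(\mu_\ell,<\kappa_{\ell+1})$, for $\ell<\omega$. For $\ell>0$, its first $\ell$ steps have size $\kappa_\ell$ and the $\kappa_\ell$-c.c. For every $\ell$, the remaining steps form a $\mu_\ell$-complete forcing. Since $\mu_\ell>\kappa_\ell$, they add no subset of $\kappa_\ell$.

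*Clause (a).* Below $\lambda$ this is the standard effect of these collapses. As $C$ adds no $\omega$-sequences of ordinals, $2^\lambda=\lambda^{\aleph_0}=\lambda^+$ in the final model. Since $|C|\le\lambda^+$ in $V_1$, the forcing $P_\lambda*\dot C$ has a dense subset of size $\le\lambda^+$. This gives the bound on the cardinality, and GCH above $\lambda$.

*Clause (b).* Put $\kappa=\kappa_{\ell+1}$. The final model is reached by four forcings: $P_\kappa$, the tail of $P_\lambda$, the first $\ell+1$ collapses, and the other collapses. The first and third have the $\kappa$-c.c., and the second and fourth add no subset of $\kappa$. Under either kind of forcing, a normal filter on $\kappa$ generates a normal filter. The assertion about cofinality follows from 8(2), because $\theta_{\ell+1}$ is regular in the final model.

*Clause (c).* The first $\ell$ collapses have size $<\kappa$, so after them $U_{\ell+1}$ generates a $\kappa$-complete ultrafilter. By Lemma 2 and Remark 1A, after the next collapse II has a winning strategy in ${\rm GM}_{\mu_\ell}(D_{\ell+1})$. The later collapses add no subset of $\kappa$, hence no new position of the game, so the strategy still wins. Finally, $\theta_{\ell+1}\le\mu_\ell$. $\square_9$

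**9A. Remark.** (1) Some indices in the arXiv text of [Sh542, Conclusion 6] are misprinted, and we have set them so that $\kappa_{\ell+1}$ becomes $\aleph_{n_{\ell+1}}$. The requirement $\theta_{\ell+1}\in S$ says only that $\theta_{\ell+1}$ is one of the cardinals to be preserved.

(2) For a single $\kappa$ and arbitrary regular $\theta\le\mu<\kappa$, take $A\subseteq(\mu,\kappa)$ and force with $P_\kappa*{\rm Levy}(\mu,<\kappa)$. The same proof gives (b) and (c) at $\kappa=\mu^+$.

**Discussion.** The proof of the consistency theorem is now complete. Shelah's theorem on the class $K$ ([Sh542, Lemma 3]) was not used, but it applies to other forcing notions as well, so we include a proof. The idea is his. We express it through the quotient of $j(P)$, as in [Fo], and then one density argument covers both limit and successor rounds. We recall only the clauses of the definition of $K$ that are needed.

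**10. Definition.** A forcing notion $P\in K_{\kappa,\chi,\theta,\sigma}$ has the $\kappa$-c.c., a weakest condition $\emptyset$, and a partial order $\le_{\rm pr}$ contained in $\le$. Moreover, every subset of $P$ of size $<\kappa$ is contained in a complete subforcing $P^*$ of size $<\kappa$ with the following property. For generic $G^*\subseteq P^*$, the quotient $P/G^*$ of conditions compatible with all members of $G^*$ satisfies:

(a) every $\le_{\rm pr}$-increasing sequence of length $<\theta$ that begins with $\emptyset$ has a $\le_{\rm pr}$-upper bound;

(b) if $\dot\tau$ names an ordinal below $\gamma<\chi$, then every condition has a pure extension forcing $\dot\tau\in B$, for some $B\subseteq\gamma$ of size $<\sigma$.

**11. Lemma.** Let $D$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and let $P\in K_{\kappa,\chi,\theta,\sigma}$. *Then* II has a winning strategy for ${\rm GM}_{\kappa,\chi,\theta,\sigma}(D)$ in $V^P$.

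*Proof.* Let $j:V\to M$ be the ultrapower and $\delta=[{\rm id}]_D$. By the $\kappa$-c.c., $j$ maps each maximal antichain of $P$ onto one of $j(P)$, so $j{\restriction}P$ is a complete embedding. For generic $G\subseteq P$, forcing with $R=j(P)/j[G]$ extends $j$ to $V[G]$. As in Lemma 2, it suffices for II to choose the $B_\zeta$ together with a $\le_{\rm pr}$-increasing sequence of conditions $r_\zeta\in R$, such that $\emptyset\le_{\rm pr}r_\zeta$ and $r_\zeta\Vdash j(h_\zeta)(\delta)\in B_\zeta$.

Suppose some $p\in P$ forces that this cannot be continued in round $\zeta<\theta$, with previous conditions $\dot r_\varepsilon$ (for $\varepsilon<\zeta$) and current move $\dot h:\kappa\to\gamma$. Take $P^*$ containing $p$ and maximal antichains deciding each $\dot r_\varepsilon$. Let $G^*\subseteq P^*$ be generic with $p\in G^*$.

Then $G^*$ determines $\langle r_\varepsilon:\varepsilon<\zeta\rangle$. This is a $\le_{\rm pr}$-increasing sequence in $j(P)/j[G^*]$, and it lies in $M[j[G^*]]$ since $M$ is closed under $\kappa$-sequences. As $j(P^*)=j[P^*]$, clauses (a) and (b) hold for this quotient by elementarity. They give a pure extension $r$ of $\emptyset$ and of all the $r_\varepsilon$, and a set $B\subseteq\gamma$ of size $<\sigma$, such that $r$ forces $j(\dot h)(\delta)\in B$.

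Take $H\subseteq j(P)$ generic over $V$ with $j[G^*]\cup\{r\}\subseteq H$, and let $G=j^{-1}[H]$. Then $G$ is generic for $P$, it includes $G^*$, and $r\in j(P)/j[G]$. So $r$ and $B$ continue the construction in $V[G]$. This contradicts $p\in G$. $\square_{11}$
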